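\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmS}{Shkarin's theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title[Common hypercyclic vectors]{Common hypercyclic vectors in the commutant of a shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\footnotetext[1]{Keywords: common hypercyclic vector, shift, commutant, Blaschke condition, quasianalyticity}
\footnotetext[2]{2020 {\it Mathematics Subject Classification}: 47A16, 47B37, 42A45}

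\begin{abstract}
We prove that the hypercyclic functions of the backward shift whose symbols have constant modulus on a set $Z$ share a hypercyclic vector if and only if $Z$ is not a Blaschke set. We also prove that on a weighted space of two-sided sequences {\it all} hypercyclic convolution operators share a hypercyclic vector, provided that the weight is non-quasianalytic and grows at least linearly. The first condition is necessary, and the second is sharp among power weights.
\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper is about vectors whose orbits are dense under infinite-dimensional families of operators commuting with a shift.

An operator $T$ on a separable Banach space $X$ is {\it hypercyclic} if some vector $x$ has a dense orbit $\{T^nx,\ n\ge0\}$. Such {\it hypercyclic vectors} then form a residual set, so countably many hypercyclic operators always share one. Answering a question of Salas \cite{Sa}, Abakumov and Gordon \cite{AG} found a vector which is hypercyclic for all the multiples $zB$, $|z|>1$, of the backward shift $B$ on $\ell^2$. They asked how large the set of these vectors is, and noted the lack of other uncountable examples. Costakis and Sambarino \cite{CS} showed that the set is residual, and gave a criterion for one-parameter families.

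The multiples of $B$ are a tiny part of its commutant, which consists of the operators $\ph(B)$ with $\ph\in H^\infty(\D)$. By a theorem of Godefroy and Shapiro \cite{GS}, $\ph(B)$ is hypercyclic if and only if $\ph$ is nonconstant and takes a value of modulus $1$ in $\D$. All the nonscalar operators $\ph(B)$ have a common {\it cyclic} vector (see \cite{W}, \cite{BS}). Godefroy and Shapiro asked whether all the hypercyclic ones have a common hypercyclic vector, and Aron asked the same about convolution operators on entire functions. Both answers are negative, for the following reason \cite{Sh}.

\begin{thmS}
Let $T$ be an operator on a complex Banach (or Fr\'echet) space, and let $\Lambda\subset(0,\infty)\times\C$. If the operators $aT+bI$, $(a,b)\in\Lambda$, have a common hypercyclic vector, then $\Lambda$ has three-dimensional Lebesgue measure zero.
\end{thmS}

Together with an example of Borichev, this made the dimension of the parameter set the central issue of the subject; see \cite{BCM} and the recent paper \cite{CEMM}. The positive results closest to ours concern the multiples of one fixed operator $\ph(B)$ \cite{Sh}, and certain groups indexed by $\R^d$ \cite{Ba}. Like the criteria of \cite{CS}, \cite{BCM}, \cite{CEMM}, they deal with finitely many parameters.

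We ask how much of a commutant can be served by one vector. It turns out that infinitely many parameters are allowed.

\begin{thmA}
Let $Z\subset\D$. Consider all hypercyclic operators $\ph(B)$ on $\ell^2$ such that $|\ph|$ is constant on $Z$ (the constant may depend on $\ph$). They have a common hypercyclic vector if and only if
$$\sum_{\zeta\in Z}(1-|\zeta|)=\infty .$$
In that case their common hypercyclic vectors form a residual set.
\end{thmA}

When $Z$ is a circle centered at $0$, the family contains all $zB^k$, $|z|>1$, $k\ge1$, so we recover the theorem of \cite{AG} with a different proof. A level arc of $|\ph|$ gives Shkarin's theorem on the multiples of $\ph(B)$. When $Z=(-1,1)$, the family contains every hypercyclic operator $ze^{i\psi(B)}$, where $z\in\C$ and $\psi$ is an {\it arbitrary} bounded analytic function with real Taylor coefficients.

For two-sided shifts, one vector may serve the {\it whole} commutant. By a {\it weight} we mean a sequence $(w_n)_{n\in\Z}$ such that $w_0=1$, $w_{-n}=w_n$, $\log w_n$ is nondecreasing and concave for $n\ge0$, and
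\begin{equation}\label{weight}
\sum_{n\ge0}\big(w_{2n}/w_n^2\big)^2<\infty .
\end{equation}
Let $X_w$ be the Hilbert space of sequences with $\|x\|^2=\sum_{n\in\Z}|x_n|^2w_n^{-2}<\infty$. The operators on $X_w$ that commute with the shift $(Bx)_n=x_{n+1}$ are the {\it convolution operators}.

\begin{thmB}
Let $w$ be a weight. Consider the family of all hypercyclic convolution operators on $X_w$, and the series
\begin{equation}\label{beurling}
\sum_{n\ge1}\frac{\log w_n}{n^2}.
\end{equation}
\begin{itemize}
\item[(a)] If \eqref{beurling} converges and $\inf_{n\ge1} w_n/n>0$, the family has a residual set of common hypercyclic vectors.
\item[(b)] If \eqref{beurling} diverges, it has no common hypercyclic vector.
\item[(c)] If $w_n=O(n^\alpha)$ for some $\alpha<1$, it has no common hypercyclic vector.
\end{itemize}
\end{thmB}

So the question of Godefroy and Shapiro, asked for function spaces on the circle, has a positive answer between two thresholds. For $w_n=(1+|n|)^\alpha$, $\alpha>1/2$, the answer is yes exactly when $\alpha\ge1$. For $w_n=\exp\big(|n|/\log^\beta(|n|+e^{\beta+1})\big)$, $\beta>0$, it is yes exactly when $\beta>1$. We know of no earlier case where all the hypercyclic operators in the commutant of a shift share a hypercyclic vector. The theorem leaves open the weights with $\inf w_n/n=0$ that are not $O(n^\alpha)$ for any $\alpha<1$, such as those of order $n/\log n$.

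Both positive results are special cases of criteria valid in any separable Banach space (Propositions \ref{hol} and \ref{uni}). Building hypercyclic vectors from eigenvectors goes back to \cite{GS} and, for unimodular eigenvalues, to Bayart and Grivaux \cite{BG}. Holomorphic fields of eigenvectors were applied to scalar multiples in \cite{Sh}. The ``only if'' part of Theorem A and part (b) of Theorem B are short consequences of Shkarin's theorem. Part (c) needs a different kind of obstruction.

Throughout, spaces are complex, $\D$ is the unit disc, $\T=\R/\Z$, and $[r]$ is the integer part of $r$. A set is residual if it contains a dense $G_\delta$.

\section{Strategy}

\subsection{Preliminary remarks}
Our families need not be $\sigma$-compact, so we split them anew for each target. Fix $\iota\in\{0,1\}$. Given $v\in X$ and $\delta>0$, call a norm bounded set $\cK$ of operators a {\it $(v,\delta)$-piece} if there is a dense set of vectors $x$ with the following property: for some $N=N(x)$, every $T\in\cK$ satisfies
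$$\|T^nx-\iota x-v\|<\delta\quad\text{for some } n\le N .$$

\begin{lem}\label{baire}
Suppose that, for every $v$ in a dense subset of $X$ and every $\delta>0$, the family $\cF$ is a countable union of $(v,\delta)$-pieces. Then $\cF$ has a residual set of common hypercyclic vectors.
\end{lem}

{\bf Proof.} Since $\cK$ is bounded, the above property of $x$ persists in a neighbourhood of $x$, with $2\delta$ in place of $\delta$. Each piece thus gives a dense open set. Intersect these sets over countably many $v$, $\delta$ and $\cK$. For $x$ in the intersection and $T\in\cF$, the set $\{T^nx-\iota x\}$ is dense, hence so is the orbit. \qed

\subsection{Main idea}
The usual method covers the parameter set by small balls and assigns an iterate to each ball. We proceed differently.
\begin{itemize}
\item[1)] The target $v$ is a combination of finitely many common eigenvectors.
\item[2)] A small perturbation of a given vector stores many attempts to reach $v$. An attempt succeeds when the powers of finitely many eigenvalues are close to prescribed values.
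\item[3)] By Dirichlet's box principle, some attempt succeeds. The number of attempts needed depends on the number of eigenvalues, but not on the number of parameters.
\end{itemize}
Sections 2 and 3 carry this out for Theorem A and Theorem B(a). In Section 4 we prove B(c), by adapting a staircase-like symbol to a given vector.

\subsection{Notation}\label{notation}
Let $A_w$ be the space of functions $f$ on $\T$ with $\sum|\hat f(n)|^2w_n^2<\infty$. It is dual to $X_w$ under $\langle x,f\rangle=\sum x_n\hat f(n)$. For $w_n=(1+|n|)^\alpha$ it is the Sobolev space $H^\alpha$.

If $a=\min(|k|,|n-k|)$, concavity gives $w_n/(w_kw_{n-k})\le w_{2a}/w_a^2$. By \eqref{weight} and the Cauchy--Schwarz inequality, $A_w$ is a Banach algebra (up to an equivalent norm). For $\ph\in A_w$ define $\ph(B)$ by $\langle\ph(B)x,f\rangle=\langle x,\ph f\rangle$.

By \eqref{weight} we also have $\sum w_n^{-2}<\infty$. So the vectors $E(s)=(e^{2\pi ins})_{n\in\Z}$ lie in $X_w$ and depend continuously on $s$. They span a dense subspace, because $\langle E(s),f\rangle=f(s)$. The eigenspaces of $B$ are one-dimensional, so an operator $T$ commuting with $B$ satisfies $TE(s)=\ph(s)E(s)$, where $\ph=T^*1\in A_w$. The convolution operators are therefore exactly the $\ph(B)$, $\ph\in A_w$.

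We use the classical theorem on quasianalyticity \cite{I}, \cite{L}. Let $\omega\ge0$ be nondecreasing and concave. If $\sum\omega(n)/n^2<\infty$, every arc supports a nonzero function with $\hat f(n)=O(e^{-\omega(|n|)})$. If the series diverges, no such function vanishes on an arc. Taking $\omega=2\log w$ and $\omega=\log w$, we obtain:
\begin{itemize}
\item if \eqref{beurling} converges, every arc supports a nonzero $f\in A_w$;
\item if \eqref{beurling} diverges, $\{E(s),\ s\in J\}$ has dense span for every arc $J$.
\end{itemize}

\section{Main construction for the one-sided shift}

\begin{prop}\label{hol}
Let $G\subset\C$ be a domain, $E\colon G\to X\setminus\{0\}$ a holomorphic map, and $Z\subset G$ a set such that $E(Z)$ has dense span. Let $\cF$ consist of all operators $T$ with $TE(\zeta)=\ph(\zeta)E(\zeta)$ on $G$, where $\ph$ is nonconstant, takes a value of modulus $1$, and has constant modulus on $Z$. Then $\cF$ has a residual set of common hypercyclic vectors.
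\end{prop}

The function $\ph$ is automatically holomorphic. It does not vanish on $Z$, since $T\ne0$. We write $|\ph|=e^t$ on $Z$.

We apply Lemma \ref{baire} with $\iota=0$. Fix $\delta>0$ and $v=\sum_{l=1}^pc_lE(\zeta_l)$ with $\zeta_l\in Z$. Split $\cF$ into countably many classes by bounding $\|T\|$ and by separating the cases $t=0$ and $t\neq0$. Locally uniform convergence of the functions $\ph$ makes each class a separable metrizable space. It is therefore enough to show that every $T_0$ has a neighbourhood in its class which is a $(v,\delta)$-piece.

Let $\ph_0$, $t_0$ correspond to $T_0$. As $\ph_0$ is open, there is a point $\zeta_*$ with $|\ph_0(\zeta_*)|=1$, $\ph_0'(\zeta_*)\ne0$, and a closed disc $\Delta\subset G$ on which $|\ph_0|<1$. Choose a simply connected domain $\Omega$, relatively compact in $G\setminus\ph_0^{-1}(0)$, that contains $\zeta_*,\zeta_1,\dots,\zeta_p$. Let $\|F\|_\Omega$ denote the supremum norm on $\Omega$.

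\subsection{Eigenvectors of finite lifetime}
The next lemma replaces $E(\zeta_l)$ by an exponentially close vector whose orbit under $T_0$ is exponentially small in the distant past and future.

\begin{lem}\label{packet}
There is $c>0$ such that, for every large integer $M$, there are complex measures $\nu_1,\dots,\nu_p$ with compact support in $\Omega$ for which
\begin{align}
\Big\|\int F\,d\nu_l-F(\zeta_l)\Big\|&\le e^{-cM}\|F\|_\Omega,\label{p1}\\
\Big\|\int \ph_0^mF\,d\nu_l\Big\|&\le e^{-cM}\|F\|_\Omega\qquad(m\in\Z,\ |m|\ge M),\label{p2}
\end{align}
whenever $F\colon\Omega\to X$ is bounded and holomorphic.
\end{lem}

{\bf Proof.} Let $\|F\|_\Omega\le1$. Near $\zeta_*$ use the coordinate $u$ given by $\ph_0=\ph_0(\zeta_*)e^{iu}$, on a disc $|u|\le r$ contained in $\Omega$. For $|a|\le r/32$ put
$$H_\pm(u)=\exp\Big(\pm\frac{iM(u-a)}2-\frac{M(u-a)^2}{4r}\Big),\qquad
k_a(u)=\frac{H_+(u)-H_-(u)}{2\pi i(u-a)} .$$
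This is the Gaussian-damped sine kernel of sampling theory, and it is entire in $u$. Let $\Gamma_\pm$ be the broken line from $-r$ to $r$ through $\pm ir$.

If $a=0$ and $u=\xi+i\eta\in\Gamma_+$, then
$$\log|H_+|=-M\Big(\frac\eta2+\frac{\xi^2-\eta^2}{4r}\Big)\le-\frac{M(\xi^2+\eta^2)}{4r}\le-\frac{Mr}8,$$
and $e^{iMu}H_-=H_+$. Passing to a general $a$ changes the exponents of $H_\pm$ by at most $2M|a|\le Mr/16$. Hence $|H_+|$ and $|e^{imu}H_\pm|$, $m\ge M$, are at most $e^{-Mr/16}$ on $\Gamma_+$. Symmetrically, $|H_-|$ and $|e^{imu}H_\pm|$, $m\le-M$, are at most $e^{-Mr/16}$ on $\Gamma_-$. By the residue theorem,
$$\int_{-r}^rFk_a\,du=F(a)+\int_{\Gamma_+}\frac{FH_+\,du}{2\pi i(u-a)}-\int_{\Gamma_-}\frac{FH_-\,du}{2\pi i(u-a)} .$$
In the integral of $e^{imu}Fk_a$ we can move the path to $\Gamma_+$ or $\Gamma_-$, according to the sign of $m$. As $|u-a|\ge r/2$ on $\Gamma_\pm$, we get, for $|m|\ge M$,
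\begin{equation}\label{kernel}
\Big\|\int_{-r}^rFk_a\,du-F(a)\Big\|\le2e^{-Mr/16},\qquad
\Big\|\int_{-r}^r\ph_0^mFk_a\,du\Big\|\le2e^{-Mr/16}.
\end{equation}

Now let $z\colon\Omega\to\D$ be conformal with $z(\zeta_*)=0$. Choose $q\in(0,1)$ with $|z(\zeta_l)|\le q$ for all $l$, and a circle $|z|=\varrho$ lying in $\{|u|\le r/32\}$. Take the first $P$ terms of the Taylor series of $F$ in $z$, evaluate them at $z(\zeta_l)$, and express the coefficients by Cauchy's formula. This gives a measure $\mu_l$ on the circle, independent of $F$, with
$$\|\mu_l\|\le(2/\varrho)^P,\qquad \Big\|\int F\,d\mu_l-F(\zeta_l)\Big\|\le \frac{q^P}{1-q}.$$
Set $P=[\gamma M]$, where $(2/\varrho)^\gamma=e^{r/32}$. Let $\nu_l$ be the measure on the segment $-r\le u\le r$ with density $\int k_a(u)\,d\mu_l(a)$. Then \eqref{kernel} gives \eqref{p1} and \eqref{p2}. \qed

\subsection{Construction of the vector}
Choose $\eps\in(0,1)$ so small that
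$$\Big\|\sum_l c_le^{z_l}E(\zeta_l)-v\Big\|<\frac\delta2$$
whenever each $z_l$ is within $(|t_0|+1+3\pi)\eps$ of $2\pi i\Z$. Put $K=([1/\eps]+1)^{p+1}$.

Fix $q_0<1$ with $|\ph_0|<q_0$ on $\Delta$. Let $\cK$ consist of the operators in the class of $T_0$ for which
$$|\ph|<q_0\ \text{ on }\Delta,\qquad \big|\log|\ph/\ph_0|\big|\le\sigma\ \text{ on }\Omega .$$
The number $\sigma\in(0,1)$ is chosen below, independently of $M$.

The span of $E(\Delta)$ is dense, by the identity theorem. For $x'$ in this span and $\omega_l=\ph_0(\zeta_l)/|\ph_0(\zeta_l)|$, set
$$x=x'+\sum_{k=1}^K\sum_{l=1}^pc_l\,\omega_l^{kM}\int\ph_0^{-kM}E\,d\nu_l .$$
By \eqref{p2}, $x\to x'$ as $M\to\infty$.

\subsection{Verification}
Let $T\in\cK$, and write $\ph(\zeta_l)=e^{t+i\vartheta_l}$ with $|\vartheta_l|\le\pi$. Put $\tau=t_0/t$, or $\tau=1$ if $t=t_0=0$. Since $|t-t_0|\le\sigma$, the number $\tau$ tends to $1$ as $\sigma\to0$, uniformly on $\cK$.

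By Dirichlet's theorem there is $k\in\{1,\dots,K\}$ such that the $p+1$ numbers $kM\tau$ and $kM\tau\vartheta_l/2\pi$ are all within $\eps$ of integers. Let $n$ be the integer nearest to $kM\tau$. Then each number
$$z_l=nt-kMt_0+in\vartheta_l$$
is within $(|t|+3\pi)\eps$ of $2\pi i\Z$. Moreover, $|n-kM|\le1+KM|\tau-1|$.

Put $F=\ph^n\ph_0^{-kM}E=(\ph/\ph_0)^n\ph_0^{\,n-kM}E$. If $\sigma$ is small enough in terms of $K$, $c$, $\ph_0$ and $\Omega$, then for large $M$ we have $M/2\le n\le2KM$ and $\|F\|_\Omega\le Ce^{cM/2}$, with $C$ independent of $M$ and $T$. Now
$$T^nx=T^nx'+\sum_{k'=1}^K\sum_{l=1}^pc_l\,\omega_l^{k'M}\int\ph_0^{(k-k')M}F\,d\nu_l .$$
Applying \eqref{p1} for $k'=k$ and \eqref{p2} for $k'\ne k$, we obtain
$$T^nx=\sum_{l=1}^pc_le^{z_l}E(\zeta_l)+O(q_0^{M/2})+O(e^{-cM/2}),$$
uniformly on $\cK$. For large $M$ this is within $\delta$ of $v$. So $\cK$ is a $(v,\delta)$-piece, and Proposition \ref{hol} is proved. \qed

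\subsection{Proof of Theorem A}
Take $E(\zeta)=(1,\zeta,\zeta^2,\dots)$, so that $\ph(B)E=\ph E$. If the series diverges, no nonzero function of the Hardy space vanishes on $Z$. Then $E(Z)$ has dense span, and Proposition \ref{hol} applies.

If the series converges, let $h$ be a nonconstant Blaschke product vanishing on $Z$. The symbols $ah+b$ are constant on $Z$. The set $h(\D)$ contains a disc $|\zeta|<r$, so $ah(B)+bI$ is hypercyclic whenever $a>1$ and $\big||b|-1\big|<r$. By Shkarin's theorem these operators have no common hypercyclic vector. \qed

\section{Common hypercyclic vector for the two-sided shift}

\subsection{A criterion}
The following statement needs no analyticity, and no uniformity within the family.

\begin{prop}\label{uni}
Let $E\colon[0,1]\to X\setminus\{0\}$ be continuous, and suppose that its range has dense span. Let $\cF$ consist of all operators $T$ such that $TE(s)=\ph(s)E(s)$, $|\ph(s)|=1$ for all $s$, and $\ph$ has a nonzero derivative on a set that meets every interval in positive measure. Then $\cF$ has a residual set of common hypercyclic vectors.
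\end{prop}

{\bf Proof.} We use Lemma \ref{baire} with $\iota=1$. We may assume that $\|E(s)\|\le1$. Fix $v=\sum_{l=1}^pc_lE(t_l)$ and $\eps>0$, and put $C=\sum|c_l|$.

{\it Step 1: the pieces.} Let $R$ be a positive integer, and let $J_1,\dots,J_p$ be closed intervals with rational endpoints such that $\|E(s)-E(t_l)\|\le\eps$ on $J_l$. Let $\cK$ consist of those $T\in\cF$ for which $\|T\|\le R$ and each set
$$A_l=\big\{s\in J_l:\ R^{-1}|s-t|\le|\ph(s)-\ph(t)|\le R|s-t|\ \text{ for all }t\in J_l\big\}$$
has measure at least $(1-\eps)|J_l|$.

These countably many sets $\cK$ cover $\cF$. Indeed, $\ph$ is continuous. At a point $s$ where $\ph'(s)\neq0$, the two inequalities hold for some $R$ and all $t$ with $|s-t|<1/R$. For some $R$, the points $s$ with this property form a closed set having a density point close to $t_l$. Take for $J_l$ a short interval around that point.

{\it Step 2: the vector.} Divide $J_l$ into $Q$ equal parts, and let $E_{l,Q}$ be the average of $E$ over their midpoints. These averages converge as $Q\to\infty$. Given $x'$ in the span of the range of $E$, put
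$$u=x'+\sum_lc_lE_{l,P},\qquad x=u-\sum_lc_lE_{l,Q}.$$
Fix $P$ so that $x$ is as close to $x'$ as we wish for all $Q\ge P$. Then $u$ is a fixed finite combination of eigenvectors with unimodular eigenvalues. By the box principle there is $\kappa>0$ such that, for every $T\in\cK$ and every $N$, at least $\kappa N-1$ integers $n\in[1,N]$ satisfy
\begin{equation}\label{return}
\|T^nu-u\|<\eps .
\end{equation}

{\it Step 3: the iterate.} For $T\in\cK$ put $\sigma_l(n)=|J_l|^{-1}\int_{A_l}\ph(s)^n\,ds$. The image under $\ph$ of the measure $|J_l|^{-1}1_{A_l}ds$ gives an arc of length $r$ mass at most $Rr/|J_l|$. By Parseval's identity,
$$\sum_n|\sigma_l(n)|^2\le2\pi R/|J_l| .$$
So the number of $n$ with $\max_l|\sigma_l(n)|>\eps$ is bounded uniformly on $\cK$. Hence we can fix $N$ such that every $T\in\cK$ has some $n\le N$ satisfying both \eqref{return} and $\max_l|\sigma_l(n)|\le\eps$.

Finally, fix $Q\ge\max(P,NR/\eps)$. If $s\in A_l$, then $\ph(s)^n$ is within $\eps$ of the value of $\ph^n$ at the midpoint of the part containing $s$. The average of $\ph^n$ over the midpoints is thus within $2\eps$ of $\sigma_l(n)$, whence $\|T^nE_{l,Q}\|\le4\eps$. Since
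$$T^nx-x-v=(T^nu-u)+\sum_lc_l\big(E_{l,Q}-E(t_l)\big)-\sum_lc_lT^nE_{l,Q},$$
the set $\cK$ is a $(v,(1+5C)\eps)$-piece. \qed

\subsection{Hypercyclic convolution operators}

\begin{lem}\label{which}
Let $\ph\in A_w$. If $|\ph|\equiv1$ and $\ph$ is not constant on any arc, then $\ph(B)$ is hypercyclic on $X_w$. If \eqref{beurling} converges, the converse also holds.
\end{lem}

{\bf Proof.} Put $T=\ph(B)$. The first statement is in the spirit of \cite{BG}. Let $u,v$ be combinations of $E(r_1),\dots,E(r_p)$ with coefficients of modulus at most $2R$. As $\ph$ takes uncountably many values on every arc, there are points $s_l,s_l'$, arbitrarily close to $r_l$, at which the $2p$ values of $\ph$ are multiplicatively independent. By Kronecker's theorem, every orbit of $T$ in the set
$$\Big\{R\sum_l\big(z_lE(s_l)+z_l'E(s_l')\big):\ |z_l|=|z_l'|=1\Big\}$$
is dense in it. This set passes close to both $u$ and $v$. So $T$ is topologically transitive, hence hypercyclic.

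Now let \eqref{beurling} converge. Then $\log w_n=o(n)$, so the characters of $A_w$ are the evaluations at points of $\T$. If the condition on $\ph$ fails, there is a closed arc on which $\ph$ is constant, or $|\ph|<1$, or $|\ph|>1$. Take a nonzero $f\in A_w$ supported in this arc. In the first case $\langle T^nx,f\rangle$ is a geometric sequence, so no orbit is dense.

In the other cases consider the closed ideal $\mathcal I=\{h:\ hf=0\}$. Each point outside the support of $f$ has a function of $\mathcal I$ not vanishing at it. So the characters of $A_w/\mathcal I$ are evaluations at points of that support, and we can apply the spectral radius formula in $A_w/\mathcal I$.

If $|\ph|<1$ on the arc, then $\ph^nf\to0$, so $\langle T^nx,f\rangle\to0$ for all $x$. If $|\ph|>1$, there is $\psi\in A_w$ with $\psi\ph f=f$ and $\psi^nf\to0$. Then $\langle x,f\rangle=\langle T^nx,\psi^nf\rangle$, so $\|T^nx\|\to\infty$ on the open set $\{\langle x,f\rangle\ne0\}$. In neither case is $T$ hypercyclic. \qed

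\subsection{Proof of Theorem B, (a) and (b)}
In case (a) we have $A_w\subset H^1$, so all symbols are absolutely continuous. By Lemma \ref{which}, a hypercyclic symbol is unimodular and is not constant on any arc. Its derivative is therefore nonzero on a set of positive measure in each arc, and Proposition \ref{uni} applies.

In case (b), let $a>0$ and $\big|a-|b|\big|<1<a+|b|$. The function $|ae^{2\pi is}+b|$ is less than $1$ on one arc and greater than $1$ on another. By \ref{notation}, the eigenvectors of $aB+bI$ with eigenvalues of modulus less than $1$ have dense span, and so do those with eigenvalues of modulus greater than $1$. This implies hypercyclicity \cite{GS}. The set of such $(a,b)$ is open and nonempty, so Shkarin's theorem finishes the proof. \qed

\section{Small weights}

Let $w_n=O(n^\alpha)$; we may assume that $1/2<\alpha<1$. Then $H^\alpha\subset A_w$. Let $\|\cdot\|_{-1}$ be the norm dual to $\|f\|_{H^1}=(\|f\|_2^2+\|f'\|_2^2)^{1/2}$. It is continuous on $X_w$.

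\begin{prop}\label{neg}
For every $x\in X_w$ there is a function $\theta\colon\T\to\R$, H\"older continuous of every order less than $1$ and not constant on any arc, and there is a constant $C$, such that $\ph=e^{i\theta}$ satisfies
\begin{equation}\label{cone}
|\langle\ph(B)^mx,1\rangle|\le C+\tfrac12\|\ph(B)^mx\|_{-1}\qquad\text{for all } m\ge0 .
\end{equation}
\end{prop}

This implies Theorem B(c). Indeed, $\ph\in H^\alpha\subset A_w$, and $\ph(B)$ is hypercyclic by Lemma \ref{which}. But if $e_0$ is the basis vector with index $0$, then $\langle e_0,1\rangle=\|e_0\|_{-1}=1$. So \eqref{cone} keeps the orbit of $x$ away from $(2C+1)e_0$.

We obtain $\theta$ as a limit of step functions. At each step the jumps are split into smaller ones, which disturbs $\langle\ph(B)^mx,1\rangle$ by an amount that we do not try to make small. Instead we add further jumps where $x$ is rough. These hardly affect the left side of \eqref{cone}, but they contribute to the norm on the right much more than the disturbance.

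\subsection{Good points}
Put $\beta=1-\alpha$. Define $g\in H^\beta$ by $\hat g(0)=0$ and $\hat g(-n)=x_n/(2\pi in)$, and fix a Borel representative. For Lipschitz $f$,
\begin{equation}\label{parts}
\langle x,f\rangle=x_0\int f+\int gf' .
\end{equation}
Since $g\in H^\beta$, the function
$$D(s)=|g(s)|+\Big(\int_\T\frac{|g(s)-g(t)|^2}{|s-t|^{1+2\beta}}\,dt\Big)^{1/2}$$
lies in $L^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{leb}
\int_{|t-s|\le r}|g(t)-g(s)|\,dt\le2r^{1+\beta}D(s).
\end{equation}
Averaging over the arc between two points, we deduce
\begin{equation}\label{holder}
|g(s)-g(t)|\le2|s-t|^\beta\big(D(s)+D(t)\big).
\end{equation}

All indices below satisfy $j\ge j_0$, where $j_0$ is large in terms of $g$ and $\beta$. Put
$$\delta_j=2^{-j^2},\qquad\rho_j=2^{-j^4},\qquad h_j=2^{-j^6},\qquad L_j=\rho_j^4\,h_{j-1}/h_j ,$$
and let $a_{j_0}=h_{j_0-1}$, $a_{j+1}=a_j/L_j$. The $L_j$ are large integers, and
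\begin{equation}\label{aj}
a_{j+1}\le2^{4j^5}h_j,\qquad\text{so that}\quad a_j=O(h_{j+1}^\gamma)\ \text{ for every }\gamma<1 .
\end{equation}

A {\it $j$-cell} is an open dyadic interval of length $h_j$. Let $\pi_j$ be the probability measure $h_j^{-1}ds\,dt$ on the pairs of points lying in the same $j$-cell. Choose a quantile $b_j\ge0$ with
$$\pi_j\{|g(s)-g(t)|>b_j\}\le\delta_j\le\pi_j\{|g(s)-g(t)|\ge b_j\}.$$
Let $F_j$ consist of the dyadic rationals, the points with $D(s)>1/\delta_j$, and the points $s$ such that $|g(s)-g(t)|>b_j$ for at least half of the points $t$ of their $j$-cell. Then $|F_j|\le3\delta_j$, and
\begin{equation}\label{osc}
|g(s)-g(s')|\le2b_j\quad\text{if $s,s'\notin F_j$ lie in the same $j$-cell.}
\end{equation}

Call a pair in a $j$-cell {\it rough} if $|g(s)-g(t)|\ge b_j$ and $s,t\notin\bigcup_{i>j}F_i$. The rough pairs have $\pi_j$-measure at least $\delta_j/2$. Fix a dyadic interval $W_j$ of length $\rho_j$ in which they have measure at least $\rho_j\delta_j/2$. Put
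$$G_j=\T\setminus\bigcup_{i\ge j}(F_i\cup W_i).$$
These sets increase, and $|\T\setminus G_j|\le4\delta_j$. A point is {\it $j$-good} if it belongs to $G_j$ and $G_j$ fills at least the fraction $\delta_j$ of its $j$-cell. We need two properties.
\begin{itemize}
\item[i)] If a $j$-cell contains a $j$-good point, then at least $L_j$ of its $(j+1)$-cells contain a $(j+1)$-good point belonging to $G_j$.
\item[ii)] At least $\rho_j\delta_j/(4h_j)$ of the $j$-cells $Q\subset W_j$ contain $(j+1)$-good points $s_Q<t_Q$, in different $(j+1)$-cells, such that $m_Q=g(t_Q)-g(s_Q)$ satisfies $|m_Q|\ge b_j$.
\end{itemize}

To check them, note that the points of $G_{j+1}$ which are not $(j+1)$-good fill at most the fraction $\delta_{j+1}$ of any $j$-cell. In (i), the required points thus have measure at least $\delta_jh_j/2\ge L_jh_{j+1}$. In (ii), discard the rough pairs in $W_j$ that have a point which is not $(j+1)$-good, or that lie in one $(j+1)$-cell. Their measure is at most
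$$2\sum_{i>j}\rho_i+2\delta_{j+1}\rho_j+\rho_jh_{j+1}/h_j\le\rho_j\delta_j/4 .$$
The remaining pairs have measure at least $\rho_j\delta_j/4$, and each $j$-cell carries the mass $h_j$.

\subsection{Definition of the sets $A_j$}
By \eqref{holder}, the values of $g$ at two $(j+1)$-good points of $W_j$ differ by at most
$$\kappa_j=4\rho_j^\beta/\delta_{j+1}.$$
Put $\ell_j=128/(\rho_j\delta_j)$ and $P_j=1/(\ell_jh_j)$. By (ii) we can select $7P_j$ cells $Q$ for which all the $m_Q$ lie in one closed quadrant of $\C$. Any sum of these numbers satisfies $|\sum m_Q|\ge\frac12\sum|m_Q|$. Split the selected cells, from left to right, into seven blocks of $P_j$ cells. Let $\cB_1,\cB_2,\cB_3$ be the second, fourth and sixth blocks, and put $M_l=\sum_{Q\in\cB_l}m_Q$.

Three complex numbers are dependent over $\R$, so $\sum\tau_lM_l=0$ for some real $\tau_l$ with $\max|\tau_l|=1$. If $|\tau_l|=1$, let $\cS_l=\cB_l$. Otherwise we use a standard rounding argument. The polytope
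$$\Big\{(c_Q)\in[0,1]^{\cB_l}:\ \sum c_Qm_Q=|\tau_l|M_l\Big\}$$
is nonempty, so it has a vertex, and a vertex has at most two non-integer coordinates. Let $\cS_l$ be the set of $Q$ for which $c_Q=1$ at this vertex. With $\epsilon_l=1$ if $\tau_l\ge0$ and $\epsilon_l=-1$ otherwise, we get
\begin{equation}\label{balance}
\Big|\sum_l\epsilon_l\sum_{Q\in\cS_l}m_Q\Big|\le4\kappa_j,\qquad
V_j:=\sum_l\sum_{Q\in\cS_l}|m_Q|\ge P_jb_j .
\end{equation}

Let $A_j\subset W_j$ be the union of the following intervals. If $\epsilon_l=1$, take $(s_Q,t_Q)$ for $Q\in\cS_l$. If $\epsilon_l=-1$, take $(t_Q,s_{Q'})$ for consecutive cells $Q<Q'$ of $\cS_l$. For a function $u$, let $[u]_j$ be the sum of the increments of $u$ over these intervals. Then
\begin{equation}\label{incr}
[u]_j=\sum_l\epsilon_l\sum_{Q\in\cS_l}\big(u(t_Q)-u(s_Q)\big)+\text{boundary terms}.
\end{equation}
There is one boundary term for each nonempty $\cS_l$ with $\epsilon_l=-1$. It is the increment of $u$ from the first $s_Q$ to the last $t_Q$ of $\cS_l$. In particular, $|[g]_j|\le7\kappa_j$.

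Let $f$ be $\ell$-Lipschitz with $|f|\le1$, and fix $s_0\in W_j$. Apply \eqref{incr} to $u=(f-f(s_0))g$. Use that $|g|\le1/\delta_{j+1}$ at $(j+1)$-good points and that there are at most $\rho_j/h_j$ cells. This gives
\begin{equation}\label{upper}
|[fg]_j|\le7\kappa_j+\ell\rho_j\big(V_j+7/\delta_{j+1}\big).
\end{equation}

On the other hand, $|\sum_{Q\in\cS_l}m_Q|\ge V_j/6$ for some $l$. Let $f_j$ equal $1$ on the smallest interval containing the cells of this $\cB_l$, and let it decrease linearly to $0$ over the length $P_jh_j$ on either side. Thanks to the unused blocks, $f_j$ vanishes outside $W_j$ and on the other two blocks $\cB_{l'}$. It is $\ell_j$-Lipschitz, and
\begin{equation}\label{lower}
|[f_jg]_j|\ge V_j/6-\kappa_j,\qquad\|f_j\|_{H^1}\le\rho_j^{-3/4}.
\end{equation}

\subsection{Definition of $\theta$}
We construct right-continuous step functions $\theta_j$ with at most $1/h_{j-1}$ jumps. Each jump has size $\pm a_j$ and occurs at a $j$-good point, and no $j$-cell contains two of them. In particular, $\theta_j$ is constant on $W_j$.

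Lay arcs $J_j$ of length $1/j$ end to end around $\T$. Every arc contains infinitely many of them. As $|\T\setminus G_j|\le4\delta_j$, some $j$-cell $Q_j\subset J_j$ contains a $j$-good point.

Set $\theta_{j_0}=0$. We obtain $\theta_{j+1}$ from $\theta_j$ by three changes.
\begin{itemize}
\item[1)] Replace each jump by $L_j$ jumps of the same sign and of size $a_{j+1}$. Place them in the same $j$-cell, at points given by (i), in different $(j+1)$-cells.
\item[2)] If $\theta_j$ has no jump in $Q_j$, add $a_{j+1}$ on the interval between two such points of $Q_j$.
\item[3)] Add $a_{j+1}$ on $A_j$.
\end{itemize}
The first two changes take place outside $W_j$. They produce at most
\begin{equation}\label{count}
L_j/h_{j-1}+2\le2\rho_j^4/h_j
\end{equation}
jumps. The third produces at most $2\rho_j/h_j$. So $\theta_{j+1}$ has the required form.

We have $|\theta_{j+1}-\theta_j|\le a_j$. Hence $\theta=\lim\theta_j$ exists, and $|\theta-\theta_j|\le2a_j$. If $h_{j+1}<|s-t|\le h_j$, then $\theta_j$ has at most two jumps between $s$ and $t$, so $|\theta(s)-\theta(t)|\le6a_j$. By \eqref{aj}, $\theta$ is H\"older continuous of every order less than $1$.

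At the endpoints of $j$-cells we have $|\theta-\theta_j|\le3a_{j+1}<a_j/2$. So $\theta$ is not constant on any $j$-cell in which $\theta_j$ jumps. By the second change, it is not constant on any $J_j$, hence not on any arc.

\subsection{Verification of the inequality}
Fix $m$, and put $y=\ph(B)^mx$, $\psi_j=e^{im\theta_j}$. For an $\ell$-Lipschitz function $f$ with $|f|\le1$, let
$$I_j(f)=\sum_sf(s)g(s)\big(\psi_j(s+)-\psi_j(s-)\big),$$
where $s$ runs over the jumps of $\theta_j$. We first show that, with $C_0=|x_0|+\|g\|_2$,
\begin{equation}\label{limit}
\big|\langle y,f\rangle-\lim_jI_j(f)\big|\le C_0\|f\|_{H^1}.
\end{equation}

Let $k_j=(2h_j)^{-1}1_{[-h_j,h_j]}$. The function $(\psi_j-\ph^m)*k_j$ is $O(a_j)$, and its derivative is $O(a_j/h_j)$. Its norm in $H^\alpha$ is thus $O(a_jh_j^{-\alpha})$, which tends to $0$. Hence $\psi_j*k_j\to\ph^m$ in $H^\alpha$, and \eqref{parts} gives
$$\langle y,f\rangle=x_0\int f\ph^m+\int gf'\ph^m+\lim_j\int fg\,(\psi_j*k_j)' .$$
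The last integral is $I_j(f)$ with $fg$ replaced by $(fg)*k_j$. By \eqref{leb}, the difference is $O\big(a_jh_{j-1}^{-1}h_j^\beta/\delta_j\big)$, which tends to $0$ by \eqref{aj}. This proves \eqref{limit}.

At every jump of $\theta_{j+1}$, the jump of $\psi_{j+1}$ has modulus $\lambda_j=|e^{ima_{j+1}}-1|\le2$. Put $U_j=\lambda_jV_j$, and write
$$I_{j+1}(f)-I_j(f)=N_j(f)+S_j(f),$$
where $S_j$ collects the jumps in $W_j$. Since $\theta_j$ is constant on $W_j$,
\begin{equation}\label{signal}
|S_j(f)|=\lambda_j\,|[fg]_j| .
\end{equation}

Consider a $j$-cell affected by the first or second change. Let $s$ be its old jump point or, if there is none, any $j$-good point in it. The new jumps of $\psi_{j+1}$ in this cell add up to the jump of $\psi_j$ at $s$. So the cell contributes to $N_j(f)$ the sum
$$\sum_{s'}\big(f(s')g(s')-f(s)g(s)\big)\big(\psi_{j+1}(s'+)-\psi_{j+1}(s'-)\big)$$
over its new jump points $s'$. Both $s$ and $s'$ lie in $G_j$. By \eqref{osc}, \eqref{count} and \eqref{balance},
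\begin{equation}\label{noise}
|N_j(f)|\le\lambda_j\,\frac{2\rho_j^4}{h_j}\Big(2b_j+\frac{\ell h_j}{\delta_j}\Big)\le\rho_j^2\,(U_j+2\ell).
\end{equation}

It remains to bound the numbers $U_j$ by the norm of $y$. By \eqref{holder}, we have $|m_Q|\le4h_j^\beta/\delta_{j+1}$. So $U_j\le4ma_{j+1}h_j^{\beta-1}/\delta_{j+1}$, which tends to $0$ by \eqref{aj}. Hence
$$U=\sup_j\rho_j^{3/4}U_j<\infty .$$
Since $\theta_j$ has no jumps in $W_j$, we have $I_j(f_j)=0$. Therefore
$$\lim_iI_i(f_j)=S_j(f_j)+\sum_{i\ge j}N_i(f_j)+\sum_{i>j}S_i(f_j).$$
Estimate $S_j(f_j)$ from below by \eqref{signal} and \eqref{lower}. Estimate the other terms from above by \eqref{limit}, \eqref{noise} and \eqref{upper}. The terms that involve neither $y$, $C_0$ nor the $U_i$ add up to at most
$$2\kappa_j+2\ell_j\sum_{i\ge j}\rho_i^2+14\sum_{i>j}\Big(\kappa_i+\frac{\ell_j\rho_i}{\delta_{i+1}}\Big)\le1 .$$
We obtain
$$\frac{U_j}6\le\rho_j^{-3/4}\big(C_0+\|y\|_{-1}\big)+1+\sum_{i\ge j}\rho_i^2U_i+\ell_j\sum_{i>j}\rho_iU_i .$$
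After multiplication by $\rho_j^{3/4}$, the last two sums contribute at most
$$U\Big(\sum_{i\ge j}\rho_i^{5/4}+\frac{128}{\delta_j}\sum_{i>j}\Big(\frac{\rho_i}{\rho_j}\Big)^{1/4}\Big)\le\frac U{12}.$$
Taking the supremum over $j$, we find that $U\le12\big(C_0+1+\|y\|_{-1}\big)$.

Finally, take $f=1$ and $\ell=0$. As $I_{j_0}=0$, the estimates \eqref{limit}, \eqref{noise} and \eqref{upper} give
$$|\langle y,1\rangle|\le C_0+\sum_{j\ge j_0}\big(14\kappa_j+\rho_j^2U_j\big)\le C_0+1+\frac U{24}\le2(C_0+1)+\frac12\|y\|_{-1}.$$
None of the conditions on $j_0$ involved $m$. This proves \eqref{cone}, and completes the proof of Theorem B. \qed

\vskip 0.3cm
The two criteria apply well beyond shifts on Hilbert space. Proposition \ref{hol} gives the positive half of Theorem A on $\ell^p$, $1\le p<\infty$, and on $c_0$, whenever $Z$ has an accumulation point in $\D$. Proposition \ref{uni} holds for continuous fields on $[0,1]^d$ and unimodular $C^1$ symbols that are not constant on any open set. In its proof, one takes for $J_l$ rational segments along which the symbol is bi-Lipschitz.

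\end{document}
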